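\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\brk}{\underline{\mathrm{rk}}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{The border rank of a sum of pairwise coprime squarefree monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a sum of $r$ pairwise coprime squarefree monomials of degree $d\geq 2$ has border Waring rank $r\,2^{d-1}$. This follows from an additivity theorem for forms in disjoint variables whose apolar ideals are complete intersections of suitable degrees. As an application we obtain the border rank of several other families of sums of coprime monomials, in any number of variables. We also show that for certain sums of two monomials a Chern class prevents every flattening from attaining the sum of the two border ranks.
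\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a form of degree $d$ over an algebraically closed field $k$ of characteristic zero. Its {\it Waring rank} $\rk(F)$ is the smallest $s$ such that $F$ is a sum of $s$ powers of linear forms. Its {\it border rank} $\brk(F)$ is the smallest $s$ such that $F$ lies in the Zariski closure of the set of such sums. If $F_1,\ldots,F_r$ are forms of degree $d\geq2$ in disjoint sets of variables, then
\begin{equation}\label{sub}
\brk(F_1+\ldots+F_r)\leq \brk(F_1)+\ldots+\brk(F_r),
\end{equation}
and one would like to know when equality holds. The corresponding equality for tensors can fail, by an example of Sch\"onhage \cite{Sch}.

Monomials are the natural first case. Landsberg and Teitler \cite{LT} proved that
\[
\brk(x_0^{a_0}\cdots x_n^{a_n})\leq (a_0+1)\cdots(a_{n-1}+1)\qquad (a_0\leq\ldots\leq a_n),
\]
and Ranestad and Schreyer \cite{RS} showed that the right hand side is the cactus rank. The bound is an equality in three variables \cite{BB}, and also when $a_n\geq a_0+\ldots+a_{n-1}-2$, see \cite[Theorem 8.21]{MV}. Oeding \cite{Oe} studied the question by means of Young flattenings; on the status of that argument see \cite[Section 6]{BB}. A conditional approach is in \cite{CGO}.

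Less is known about sums. Teitler \cite{Te} proved equality in (\ref{sub}) for {\it concentrated} monomials, which have one dominant exponent, and suggested that Young flattenings should give equality for all pairwise coprime monomials. Squarefree monomials lie at the opposite extreme from concentrated ones. For a sum of $r$ of them the catalecticant bound is $r\binom{d}{\lfloor d/2\rfloor}$, which is smaller than the expected value by a factor of order $\sqrt d$. In this paper we settle the squarefree case by proving that
\begin{equation}\label{sqfree}
\brk\Big(\sum_{i=1}^r x_{i,1}x_{i,2}\cdots x_{i,d}\Big)=r\,2^{d-1}\qquad\hbox{for all } r\geq1,\ d\geq 2 .
\end{equation}
Our main result, Theorem \ref{mainthm}, gives equality in (\ref{sub}) whenever the apolar ideals of the $F_i$ are complete intersections whose degrees satisfy a common system of inequalities. For instance, it applies if all these ideals are generated by $n+1$ forms of one and the same degree $b\geq 2$, and then
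\[
\brk(F_1+\ldots+F_r)=r\,b^{\,n}.
\]

The lower bounds come from flattenings attached to vector bundles, as in Landsberg and Ottaviani \cite{LO}. We use the supernatural bundles of Eisenbud and Schreyer \cite{ES}. Homogeneous bundles of the same cohomological shape underlie the flattenings of \cite{Oe}. The step that yields additivity is Lemma \ref{glue}: if the sections of the bundle and of its twisted dual are generated one degree lower, then $r$ copies of the flattening fit into one matrix {\it without any increase of the generic rank}.

We give two applications. Proposition \ref{monomials} computes the border rank of further sums of coprime monomials. We do not settle the problem for arbitrary exponents, and Proposition \ref{obstruction} explains the difficulty. It shows that for forms such as $x_0\cdots x_5+(y_0y_1y_2)^2$ no flattening attains the additive value.

\section{Basic facts}

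Put $S=k[x_0,\ldots,x_n]$ and $T=k[X_0,\ldots,X_n]$, and let $X_j$ act on $S$ as $\partial/\partial x_j$. We write $\PP^n=\operatorname{Proj}T$ and denote the fraction field of $T$ by $K$. A linear form $L=\sum p_jx_j$ gives the point $[p_0:\ldots:p_n]$, and $\partial L^d=d!\,\partial(p_0,\ldots,p_n)$ for $\partial\in T_d$. The {\it apolar ideal} of a form $F$ is $F^\perp=\{\partial\in T:\partial F=0\}$.

A nonzero $F\in S_d$ is a {\it complete intersection form of type} $(b_0,\ldots,b_n)$ if
\[
F^\perp=(g_0,\ldots,g_n),\qquad \deg g_j=b_j,\qquad 1\leq b_0\leq\ldots\leq b_n .
\]
In that case the $g_j$ form a regular sequence in any order, $\dim_k T/F^\perp=b_0\cdots b_n$, and $b_0+\ldots+b_n=d+n+1$. We set
\[
\delta(F)=b_0\cdots b_{n-1}.
\]
The monomial $x_0^{a_0}\cdots x_n^{a_n}$, with $a_0\leq\ldots\leq a_n$, has type $(a_0+1,\ldots,a_n+1)$.

The following upper bound is standard.

\begin{lem}\label{upper}
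If $F$ is a complete intersection form, then $\brk(F)\leq\delta(F)$.
\end{lem}

\begin{proof}
Choose forms $h_0,\ldots,h_{n-1}$ of degrees $b_0,\ldots,b_{n-1}$ which cut out $\delta(F)$ distinct points. Let $I_t$ be generated by the forms $(1-t)g_j+th_j$, $0\leq j<n$. For general $t$ this is the ideal of $\delta(F)$ distinct points, so the subspace of $S_d$ annihilated by $(I_t)_d$ is spanned by $\delta(F)$ powers of linear forms \cite[Lemma 1.15]{IK}. For $t$ in a neighbourhood of $0$ the ideal $I_t$ is a complete intersection, so these subspaces have constant dimension and form a vector bundle. Since $I_0\subseteq F^\perp$, the fibre at $0$ contains $F$.
\end{proof}

A {\it flattening of degree $d$ and width $\rho\geq1$} is a matrix $\Phi$ with entries in $T_d$ whose rank over $K$ is at most $\rho$. For $F\in S_d$ we write $\Phi(F)$ for the scalar matrix obtained by applying each entry to $F$. Our lower bounds all come from the next observation, see \cite{LO}.

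\begin{lem}\label{lower}
If $\Phi$ is a flattening of degree $d$ and width $\rho$, then $\rank\Phi(F)\leq\rho\,\brk(F)$ for all $F\in S_d$.
\end{lem}

\begin{proof}
The matrix $\Phi(L^d)$ is $d!$ times the value of $\Phi$ at a point, so its rank is at most $\rho$. Moreover $\Phi(F)$ is linear in $F$, and an upper bound on its rank is a closed condition.
\end{proof}

We call $\Phi$ {\it sharp} for a complete intersection form $F$ if $\rank\Phi(F)=\rho\,\delta(F)$. We call $\Phi$ {\it divisible} if there are matrices $U_0,\ldots,U_n$ with $\rho$ columns and $V_0,\ldots,V_n$ with $\rho$ rows, all with entries in $K$, such that every product $U_jV_l$ has entries in $T_{d-2}$ and
\begin{equation}\label{div}
\Phi=\Big(\sum_{j=0}^nX_jU_j\Big)\Big(\sum_{l=0}^nX_lV_l\Big).
\end{equation}

\begin{rem}\label{variables}
Border rank does not change when unused variables are added to the ring. Indeed, setting them equal to zero is a linear map which fixes $F$ and sends powers of linear forms to powers of linear forms. For a complete intersection form, an unused variable adds a $1$ to the type and leaves $\delta(F)$ unchanged.
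\end{rem}

\section{Main result}

Fix $n\geq1$, $d\geq 2$ and a sequence of integers ${\bf s}=(s_1,\ldots,s_n)$ with
\begin{equation}\label{roots}
2\leq s_1<s_2<\ldots<s_n\leq d+n-1 .
\end{equation}
A complete intersection form of degree $d$ and type $(b_0,\ldots,b_n)$ is {\it ${\bf s}$-admissible} if
\begin{equation}\label{adm}
b_{n-j}+\ldots+b_{n-1}\ \leq\ s_j\ \leq\ (b_0+\ldots+b_{j-2})+b_n\qquad(1\leq j\leq n),
\end{equation}
where the sum in parentheses is empty for $j=1$. For example, forms of type $(b,\ldots,b)$ with $b\geq2$ are admissible for ${\bf s}=(b,2b,\ldots,nb)$.

We begin by constructing a single flattening which serves for all ${\bf s}$-admissible forms.

\begin{prop}\label{single}
There is a divisible flattening of degree $d$ and width $n!$ which is sharp for every ${\bf s}$-admissible form in $S_d$.
\end{prop}

\begin{proof}
Let $\nu:(\PP^1)^n\to\PP^n$ be the map given by multiplying $n$ binary linear forms. It is finite and flat of degree $\rho=n!$, and $\nu^*\OO(1)=\OO(1,\ldots,1)$. Following \cite{ES}, consider the vector bundles of rank $\rho$
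\[
E=\nu_*\OO(s_1-1,\ldots,s_n-1),\qquad E'=E^\vee(d).
\]
On $\PP^1$ the bundle $\OO(s_i-1+t)$ has sections only if $-t<s_i$, and has nonzero $H^1$ only if $-t>s_i$. Hence, by the K\"unneth formula, $H^j(E(t))\neq0$ implies $s_j<-t<s_{j+1}$, where $s_0=-\infty$ and $s_{n+1}=+\infty$. Set $s_j'=d+n+1-s_{n+1-j}$. By Serre duality $H^j(E'(t))$ is dual to $H^{n-j}(E(-t-d-n-1))$. Thus, for $1\leq j\leq n$,
\begin{equation}\label{vanish}
H^j(E(t))=0\ \hbox{ if } t\geq-s_j,\qquad H^j(E'(t))=0\ \hbox{ if } t\geq -s'_j .
\end{equation}

The pairing $E\otimes E'\to\OO(d)$ gives bilinear maps
\[
\langle\ ,\ \rangle:H^0(E(t))\times H^0(E'(t'))\longrightarrow T_{d+t+t'} .
\]
Choose bases $\{\sigma_u\}$ of $H^0(E)$ and $\{\tau_v\}$ of $H^0(E')$, and define $\Phi=(\langle\sigma_u,\tau_v\rangle)$.

We first check that $\Phi$ is divisible. By (\ref{roots}) we have $s_j\geq j+1$ and $s_j'\geq j+1$. So (\ref{vanish}) shows that $E(-1)$ and $E'(-1)$ are $0$-regular. For a $0$-regular sheaf $G$ the map $T_1\otimes H^0(G)\to H^0(G(1))$ is onto \cite[Lecture 14]{Mu}. We may therefore write
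\[
\sigma_u=\sum_jX_j\sigma_{u,j},\qquad \tau_v=\sum_lX_l\tau_{v,l},
\]
with $\sigma_{u,j}\in H^0(E(-1))$ and $\tau_{v,l}\in H^0(E'(-1))$. The $T$-modules $\bigoplus_tH^0(E(t))$ and $\bigoplus_tH^0(E'(t))$ become, after tensoring with $K$, dual vector spaces of dimension $\rho$. Fix dual bases. Let the rows of $U_j$ be the coordinates of the $\sigma_{u,j}$, and let the columns of $V_l$ be the coordinates of the $\tau_{v,l}$. Then $U_jV_l=(\langle\sigma_{u,j},\tau_{v,l}\rangle)$ has entries in $T_{d-2}$ and (\ref{div}) holds. In particular, $\Phi$ has width $\rho$.

Now let $F$ be ${\bf s}$-admissible, with $F^\perp=(g_0,\ldots,g_n)$. Let $\Gamma\subset\PP^n$ be the scheme of length $\delta(F)$ defined by $g_0,\ldots,g_{n-1}$. The $j$-th term of the Koszul resolution of $\OO_\Gamma$ is a sum of line bundles $\OO(-c)$ with
\[
c\leq b_{n-j}+\ldots+b_{n-1}.
\]
The left inequality of (\ref{adm}) gives $c\leq s_j$. The right inequality, taken with index $n+1-j$, gives $c\leq s'_j$, because $\sum b_i=d+n+1$. Hence (\ref{vanish}) yields $H^j(E(-c))=H^j(E'(-c))=0$. Tensoring the resolution with $E$ and with $E'$, and splitting it into short exact sequences, we get $H^1(E\otimes\mathcal I_\Gamma)=H^1(E'\otimes\mathcal I_\Gamma)=0$. Consequently the restriction maps
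\begin{equation}\label{onto}
H^0(E)\longrightarrow H^0(E|_\Gamma),\qquad H^0(E')\longrightarrow H^0(E'|_\Gamma)
\end{equation}
are surjective.

Since $d\geq\sum_{j<n}(b_j-1)$, the Hilbert function of $\Gamma$ in degree $d$ equals $\delta(F)$, and so $(T/I_\Gamma)_d=H^0(\OO_\Gamma(d))$. Using a linear form which vanishes nowhere on $\Gamma$, identify this space with the finite algebra $B=H^0(\OO_\Gamma)$. As $I_\Gamma\subseteq F^\perp$, the map $\partial\mapsto\partial F$ induces a linear functional $\varphi:B\to k$.

{\it Claim:} The bilinear form $(f,h)\mapsto\varphi(fh)$ on $B$ is nondegenerate.

\begin{proof}[Proof of the Claim]
We use the length count of \cite{RS}. The kernel of the form is an ideal of $B$, and it defines a subscheme $\Gamma'\subseteq\Gamma$ such that $(I_{\Gamma'})_d$ annihilates $F$. If $\partial\in(I_{\Gamma'})_e$ with $e\leq d$, then $T_{d-e}$ annihilates $\partial F$, so $\partial F=0$. Thus $I_{\Gamma'}\subseteq F^\perp$. The form $g_n$ has no zero on $\Gamma$, so it is a nonzerodivisor on $T/I_{\Gamma'}$. Therefore
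\[
b_n\deg\Gamma'=\dim_kT/(I_{\Gamma'}+(g_n))\geq\dim_kT/F^\perp=b_n\deg\Gamma .
\]
Hence $\Gamma'=\Gamma$ and the kernel is zero.
\end{proof}

The spaces $H^0(E|_\Gamma)$ and $H^0(E'|_\Gamma)$ are dual free $B$-modules of rank $\rho$. By the Claim, $\varphi(\langle\ ,\ \rangle)$ is a perfect pairing between them, and each has dimension $\rho\,\delta(F)$ over $k$. The matrix $\Phi(F)$ represents the pullback of this pairing along the surjections (\ref{onto}). So $\rank\Phi(F)=\rho\,\delta(F)$.
\end{proof}

To pass to sums we use the rings $\widehat S=k[x_{i,j}]$ and $\widehat T=k[X_{i,j}]$, where $1\leq i\leq r$ and $0\leq j\leq n$. For $G\in S$ we put $G^{(i)}=G(x_{i,0},\ldots,x_{i,n})\in\widehat S$.

\begin{lem}\label{glue}
Let $\Phi$ be a divisible flattening over $T$ of degree $d$ and width $\rho$. Then there is a flattening $\widehat\Phi$ over $\widehat T$, of the same degree and the same width, such that for all $G_1,\ldots,G_r\in S_d$ the matrix
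\[
\widehat\Phi\big(G_1^{(1)}+\ldots+G_r^{(r)}\big)
\]
is block diagonal with blocks $\Phi(G_1),\ldots,\Phi(G_r)$.
\end{lem}

\begin{proof}
The substitution $X_j\mapsto X_{1,j}+\ldots+X_{r,j}$ is an injective homomorphism $T\to\widehat T$. It extends to a homomorphism $\lambda$ of the fraction fields. With $U_j,V_l$ as in (\ref{div}), set
\[
A_i=\sum_{j=0}^nX_{i,j}\,\lambda(U_j),\qquad C_i=\sum_{l=0}^nX_{i,l}\,\lambda(V_l),\qquad
\widehat\Phi=\begin{pmatrix}A_1\\ \vdots\\ A_r\end{pmatrix}\begin{pmatrix}C_1&\cdots&C_r\end{pmatrix}.
\]
The first factor has $\rho$ columns, so $\widehat\Phi$ has rank at most $\rho$. Its block in position $(i,h)$ is
\[
A_iC_h=\sum_{j,l}X_{i,j}X_{h,l}\,\lambda(U_jV_l),
\]
which has entries in $\widehat T_d$. Thus $\widehat\Phi$ is a flattening of degree $d$ and width $\rho$.

Let $F=\sum_iG_i^{(i)}$. If $i\neq h$, then $X_{i,j}X_{h,l}F=0$, so the block $(i,h)$ of $\widehat\Phi(F)$ is zero. If $i=h$, then $X_{i,j}X_{i,l}F=(X_jX_lG_i)^{(i)}$ involves only the $i$-th set of variables, and on such forms $\lambda(X_m)$ acts as $X_{i,m}$. Hence the block $(i,i)$ equals $\sum_{j,l}(X_jX_lU_jV_l)(G_i)=\Phi(G_i)$.
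\end{proof}

We can now prove additivity.

\begin{thm}\label{mainthm}
Let ${\bf s}$ satisfy (\ref{roots}). Let $F_1,\ldots,F_r$ be ${\bf s}$-admissible complete intersection forms of degree $d$, in disjoint sets of $n+1$ variables. Then
\[
\brk(F_1+\ldots+F_r)=\sum_{i=1}^r\brk(F_i)=\sum_{i=1}^r\delta(F_i).
\]
In particular, if every $F_i$ has type $(b,\ldots,b)$ with $b\geq 2$, the sum has border rank $r\,b^{\,n}$.
\end{thm}

\begin{proof}
Write $F_i=G_i^{(i)}$ with $G_i\in S_d$, and let $F=\sum_iF_i$. Take $\Phi$ from Proposition \ref{single}, of width $\rho=n!$, and form $\widehat\Phi$ as in Lemma \ref{glue}. Then
\[
\rank\widehat\Phi(F)=\sum_i\rank\Phi(G_i)=\rho\sum_i\delta(F_i).
\]
By Lemma \ref{lower}, inequality (\ref{sub}) and Lemma \ref{upper} we obtain
\[
\sum_i\delta(F_i)\leq\brk(F)\leq\sum_i\brk(F_i)\leq\sum_i\delta(F_i).
\]
For the last statement take $s_j=jb$.
\end{proof}

\begin{rem}\label{anyflat}
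The $F_i$ need not have the same type. By Remark \ref{variables}, they need not even involve the same number of variables. Note also that admissibility enters only through Proposition \ref{single}. The conclusion holds whenever one divisible flattening is sharp for all of $G_1,\ldots,G_r$.
\end{rem}

\section{Applications}

\subsection{Sums of coprime monomials}

Formula (\ref{sqfree}) is the case $b=2$, $n=d-1$ of Theorem \ref{mainthm}. The next result allows unequal exponents.

\begin{prop}\label{monomials}
Let $n\geq1$, and let $F=M_1+\ldots+M_r$, where the $M_i$ are pairwise coprime monomials of degree $d$, each in $n+1$ variables.
\begin{enumerate}
\item Suppose that $M_i$ has exponents $(c,\ldots,c,u_i,v_i)$, where $1\leq c\leq u_i\leq v_i$ and $c$ does not depend on $i$. Then
\[
\brk(F)=(c+1)^{n-1}\sum_{i=1}^r(u_i+1).
\]
\item Suppose that all the $M_i$ have the same exponents $1\leq a_0\leq\ldots\leq a_n$, and that $a_j+1$ divides $a_{j+1}+1$ for $0\leq j\leq n-2$. Then
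\[
\brk(F)=r\,(a_0+1)\cdots(a_{n-1}+1).
\]
\end{enumerate}
In both cases $\brk(F)=\sum_i\brk(M_i)$.
\end{prop}

\begin{proof}
(1) The number $w=u_i+v_i=d-(n-1)c$ does not depend on $i$. Put
\[
s_j=\lfloor w/2\rfloor+1+(j-1)(c+1).
\]
Then $s_1\geq2$ and $s_n=d+n-\lceil w/2\rceil\leq d+n-1$, so (\ref{roots}) holds. For $M_i$, condition (\ref{adm}) reduces to $u_i\leq\lfloor w/2\rfloor\leq v_i$, which is true. Now apply Theorem \ref{mainthm}.

(2) Put $b_j=a_j+1$ and $M=x_0^{a_0}\cdots x_n^{a_n}$. By Remark \ref{anyflat} it suffices to find a divisible flattening which is sharp for $M$. Up to a nonzero scalar, $\Phi(M)$ is the matrix of coefficients of $X_0^{a_0}\cdots X_n^{a_n}$ in $\Phi$.

We allow $n=0$ and exponents equal to zero, and construct a sharp flattening by induction on $n$. It will be divisible whenever $n\geq1$ and $b_0\geq2$. For $n=0$ take the $1\times1$ matrix $(X_0^{a_0})$. Let $n\geq1$. Multiplying a flattening by a power of $X_n$ preserves its width and its divisibility, and shifts the matrices of coefficients. So we may assume that $b_n=b_{n-1}$.

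Let $m=b_0$, which now divides every $b_j$. By induction there is a flattening $\Psi(X_1,\ldots,X_n)$, of some width $\rho'$, which is sharp for the monomial of type $(b_1/m,\ldots,b_n/m)$. Let $\Theta$ be a flattening, of width $\rho''$, which is sharp for $(x_0\cdots x_n)^{m-1}$. If $m\geq2$ we take the divisible one of Proposition \ref{single}, and if $m=1$ we take $\Theta=(1)$. The Kronecker product
\[
\Phi=\Theta(X_0,\ldots,X_n)\otimes\Psi(X_1^m,\ldots,X_n^m)
\]
is a flattening of degree $\sum_j(b_j-1)$ and width $\rho'\rho''$.

A monomial of $\Theta$ which contributes to the coefficient of $X_0^{a_0}\cdots X_n^{a_n}$ has all its exponents congruent to $-1$ modulo $m$. As its degree is $(n+1)(m-1)$, it must be $(X_0\cdots X_n)^{m-1}$. Hence the matrix of coefficients for $\Phi$ is the Kronecker product of those for $\Theta$ and $\Psi$, and
\[
\rank\Phi(M)=\rho''m^n\cdot\rho'\prod_{j=1}^{n-1}\frac{b_j}{m}=\rho'\rho''\,\delta(M).
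\]
Finally, factor $\Psi(X_1^m,\ldots,X_n^m)=PQ$ over $K$, where $P$ has $\rho'$ columns. If $U_j,V_l$ show that $\Theta$ is divisible, then $U_j\otimes P$ and $V_l\otimes Q$ show that $\Phi$ is divisible.
\end{proof}

\begin{rem}
Carlini, Catalisano and Geramita \cite{CCG} proved that Waring rank is additive on sums of pairwise coprime monomials of degree at least two, and that a monomial with exponents $1\leq a_0\leq\ldots\leq a_n$ has Waring rank $(a_1+1)\cdots(a_n+1)$. In case (2) we therefore have
\[
\frac{\rk(F)}{\brk(F)}=\frac{a_n+1}{a_0+1}
\]
for every $r$. In particular, for a sum of coprime squarefree monomials, passing to limits does not save a single power.
\end{rem}

\subsection{Monomials with different exponents}

Call a monomial {\it balanced} if it has the form $(x_0\cdots x_n)^a$. For coprime balanced monomials with the same exponent, the proof of Theorem \ref{mainthm} gives a flattening whose rank on the sum is exactly its width times the sum of the border ranks. If each monomial has at least three variables, this never happens for two different exponents. The reason is that a sharp flattening for a balanced monomial must come from an Ulrich bundle, in the sense of \cite{ESW}, on a Veronese variety. This fixes its second Chern class.

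\begin{prop}\label{obstruction}
Let $M_1=(x_0\cdots x_n)^a$ and $M_2=(y_0\cdots y_m)^c$ have the same degree $d$, where $n,m\geq2$ and $a\neq c$. Then every flattening $\Phi$ of degree $d$ and width $\rho$, in the variables dual to the $x_j$ and the $y_j$, satisfies
\[
\rank\Phi(M_1+M_2)<\rho\,\big(\brk(M_1)+\brk(M_2)\big).
\]
\end{prop}

\begin{proof}
By Theorem \ref{mainthm}, $\brk(M_1)=(a+1)^n$ and $\brk(M_2)=(c+1)^m$. Suppose that the inequality fails. Since rank is subadditive, Lemma \ref{lower} gives $\rank\Phi(M_i)=\rho\,\brk(M_i)$ for $i=1,2$.

Let $\Lambda_1\cong\PP^n$ and $\Lambda_2\cong\PP^m$ be the coordinate subspaces of $\PP^{n+m+1}$ belonging to the two sets of variables. Let $\Phi_1$ be the restriction of $\Phi$ to $\Lambda_1$. Then $\Phi_1(M_1)=\Phi(M_1)$, so by Lemma \ref{lower} the generic rank of $\Phi_1$ is exactly $\rho$. View $\Phi_1$ as a map $\OO^q\to\OO(d)^p$ on $\Lambda_1$, and let $E_1$ be its image.

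Put $b=a+1$ and let $\pi:\PP^n\to\PP^n$ be given by $X_0^b,\ldots,X_n^b$. This is a finite map of degree $b^n$. The ring $T$ is free over $k[X_0^b,\ldots,X_n^b]$, with a basis consisting of the monomials whose exponents are at most $a$. The basis element $1$ gives a map $\OO\to\pi_*\OO$, and the coordinate along $(X_0\cdots X_n)^a$ gives a map $\pi_*\OO(d)\to\OO$. The composition
\[
\OO^q\longrightarrow\pi_*\OO^q\longrightarrow\pi_*E_1\longrightarrow\pi_*\OO(d)^p\longrightarrow\OO^p
\]
is a nonzero multiple of the constant matrix $\Phi(M_1)$, whose rank is $N=\rho\,b^n$. Thus the identity of $\OO^N$ factors through the inclusion $\pi_*E_1\to\pi_*\OO(d)^p$. But $\pi_*E_1$ is torsion free of rank $N$. It follows that $\pi_*E_1\cong\OO^N$ and that the inclusion splits.

In particular $\pi_*(\operatorname{coker}\Phi_1)$ is locally free. Finite pushforward preserves depth and $\PP^n$ is smooth, so $\operatorname{coker}\Phi_1$ is locally free as well. Hence $\Phi$ has rank $\rho$ at every point of $\Lambda_1$, and $E_1$ is a vector bundle.

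Since $\chi(E_1(bt))=\chi(\OO(t)^N)=\rho\,b^n\binom{t+n}{n}$, we have
\[
\frac{\chi(E_1(t))}{\rho}=\frac1{n!}\prod_{j=1}^n(t+jb)=\frac1{n!}\Big(z^n-\frac{b^2n(n^2-1)}{24}\,z^{n-2}+\ldots\Big),
\]
where $z=t+(n+1)b/2$. Restricting to a plane $\Pi\subseteq\Lambda_1$ applies to this polynomial the operator
\[
(1-e^{-D})^{n-2}=e^{-(n-2)D/2}\,D^{n-2}\Big(1+\frac{n-2}{24}D^2+\ldots\Big),\qquad D=\frac{d}{dt}.
\]
Using $(n+1)b=d+n+1$ and $(n+1)(b^2-1)=d(a+2)$, we find
\begin{equation}\label{plane}
\frac{\chi(E_1|_\Pi(t))}{\rho}=\frac12\Big(t+\frac{d+3}2\Big)^2-\frac{d(a+2)+3}{24}.
\end{equation}
The same argument applies to $\Lambda_2$, with $c$ in place of $a$.

Let $\Omega\subseteq\PP^{n+m+1}$ be the open set on which $\Phi$ has rank $\rho$. It contains $\Lambda_1$ and $\Lambda_2$. On $\Omega$ the image of $\Phi$ is a vector bundle $E$, and its formation commutes with restriction. The planes contained in $\Omega$ form a nonempty open subset of a Grassmannian, which is therefore connected. So the Hilbert polynomial of $E|_\Pi$ is the same for all such planes $\Pi$. Comparing (\ref{plane}) for a plane in $\Lambda_1$ and a plane in $\Lambda_2$, we get $a=c$, a contradiction.
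\end{proof}

\begin{rem}
The smallest example is $F=x_0\cdots x_5+(y_0y_1y_2)^2$, for which the additive value is $32+9=41$. Proposition \ref{obstruction} says that $\rank\Phi(F)/\rho<41$ for every flattening. It does not exclude a quotient strictly between $40$ and $41$, and it does not show that additivity fails. Whether equality holds in (\ref{sub}) for all pairwise coprime monomials remains open.
\end{rem}

\end{document}
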